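\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\cp}{\times_{\delta}G}
\newcommand{\Ah}{\widehat{A}}
\newcommand{\Gh}{\widehat{G}}
\newcommand{\Her}{\mathcal{H}^{\delta}(B)}

\begin{document}

\title[Prime and simple crossed products]{A short proof of the spectral criteria for prime and simple crossed products by compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dumitru and Peligrad proved that the crossed product of a C*-algebra $B$ by a compact quantum group $G$ is prime exactly when $B$ is $G$-prime and the Connes spectrum is full, and simple exactly when $B$ is $G$-simple and the strong Connes spectrum is full. We give a short proof of both theorems, in full generality, directly from the definitions. It works with the projection attached to the trivial representation, and needs neither spectral subspaces nor Morita equivalence.
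\end{abstract}

\maketitle

\section{Introduction}

The Connes spectrum was introduced in \cite{connes} for actions of abelian groups on von Neumann algebras. Olesen and Pedersen \cite{op} used its C*-algebraic version to decide when a crossed product is prime, and Kishimoto \cite{kishimoto} found a variant, the strong Connes spectrum, that decides when it is simple. Gootman, Lazar and Peligrad \cite{glp} obtained both criteria for compact nonabelian groups. Dumitru and Peligrad then extended them to compact quantum groups (\cite{dp}, Theorems 3.4 and 4.4). These two results are Theorems \ref{prime} and \ref{simple} below. The closure of the spectra under tensor products, a separate result of \cite{dp}, is not treated here.

The proof in \cite{dp} treats one irreducible representation at a time. A matrix computation relates the corners $S_{\alpha}$ of the crossed product to matrix-valued spectral subspaces. Two separate arguments show that the fixed point algebra is prime, respectively simple, and Morita equivalence transfers this to each $S_{\alpha}$. The passage between the corners and the crossed product, in both directions, rests on a theorem of Dumitru (\cite{dumitru}, Corollary 4.9). We use none of these steps. Instead, we read fullness of the spectrum as a property of a single ideal, the one generated by the projection $p$ of the trivial representation (Lemmas \ref{essential} and \ref{full}). We then show that every non-zero ideal contains $p(C\cp)$ for some non-zero invariant hereditary subalgebra $C$ (Proposition \ref{key}). Each theorem follows in a few lines.

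Several ingredients have a history. For compact groups, the identification of the fixed point algebra with the corner cut by $p$ is due to Rosenberg \cite{rosenberg}. Fullness of this corner is Rieffel's saturation, studied for compact quantum groups by De Commer and Yamashita \cite{dy}. The closest precedent for our approach is Phillips' use of hereditary saturation to control ideals in crossed products by groups (\cite{phillips}, Section 7.2, and \cite{survey}). Its connection with the strong Connes spectrum was noted in \cite{glp} (see also \cite{gardella}, Section 2). The subalgebras $\overline{bBb}$, with $b$ fixed, already occur in \cite{dp}, and Lemma \ref{product}(1) is the usual commutation argument for crossed products \cite{bs}. What is offered here is the arrangement of these ideas into one direct argument for both quantum group criteria.

\section{Preliminaries}

Tensor products are minimal, ideals are closed and two-sided, and $[S]$ denotes the closed linear span of a set $S$. We use three textbook facts about C*-algebras. A C*-subalgebra $Y\subseteq X$ is hereditary if and only if $YXY\subseteq Y$. An ideal that contains $y^{*}y$ contains $y$. A non-zero hereditary C*-subalgebra of a prime (simple) C*-algebra is prime (simple).

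Let $G=(A,\Delta)$ be a compact quantum group with Haar state $h$, and let $(\pi_{h},H,\xi)$ be the GNS triple of $h$. Let $\Gh$ be the set of classes of irreducible representations, $\iota$ the trivial class, and $\overline{\alpha}$ the conjugate of $\alpha\in\Gh$. Let $v\in M(K(H)\otimes A)$ be the right regular representation, and put
\[
\mathcal{F}(a)=(\id\otimes h)(v^{*}(1\otimes a))\quad(a\in A),\qquad \Ah=[\mathcal{F}(A)]\subseteq B(H).
\]
Apart from the invariance of $h$, we need only the following standard facts about $G$ (see \cite{wor} or \cite{nt}, Chapter 1).
\begin{itemize}
\item[(W1)] $v$ is unitary and $v(\pi_{h}(a)\otimes1)v^{*}=(\pi_{h}\otimes\id)\Delta(a)$ for $a\in A$.
\item[(W2)] $\Ah$ is a C*-algebra, the $c_{0}$-direct sum of matrix algebras indexed by $\Gh$. Denote their units by $p_{\alpha}$. Then $p_{\iota}$ is the projection onto $\mathbb{C}\xi$, so that $p_{\iota}\Ah=\Ah p_{\iota}=\mathbb{C}p_{\iota}$.
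\end{itemize}

Let $\delta$ be a coaction on a C*-algebra $B\neq0$, that is, a $*$-homomorphism $\delta:B\to B\otimes A$ with
\[
(\delta\otimes\id)\delta=(\id\otimes\Delta)\delta,\qquad[\delta(B)(1\otimes A)]=B\otimes A.
\]
We do not assume that $B$ is unital or separable, that $\delta$ is injective, or that $h$ is faithful. The fixed point algebra is $B^{\delta}=\{b\in B\mid\delta(b)=b\otimes1\}$. By invariance of $h$, it contains $(\id\otimes h)\delta(B)$.

Represent $B$ faithfully on a Hilbert space and put
\[
\pi=(\id\otimes\pi_{h})\delta:B\to B\otimes B(H).
\]
In products with elements of $B\otimes B(H)$ we write $x$ for $1\otimes x$ when $x\in\Ah$, and we set $p=1\otimes p_{\iota}$. The crossed product is the C*-subalgebra of $B\otimes B(H)$ generated by $\pi(B)\Ah$.

Call a closed subspace $L\subseteq B$ \emph{invariant} if
\[
[\delta(L)(1\otimes A)]=L\otimes A,
\]
where $L\otimes A$ is the closed span of the elementary tensors. For C*-subalgebras this is the notion used in \cite{dp}. Let $\Her$ be the set of non-zero invariant hereditary C*-subalgebras of $B$. The algebra $B$ is \emph{$G$-prime} if any two non-zero invariant ideals have non-zero product, and \emph{$G$-simple} if its only invariant ideals are $0$ and $B$.

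It is convenient to form crossed products of all invariant subspaces.

\begin{lemma}\label{product}
Let $L$ and $M$ be invariant subspaces of $B$.
\begin{itemize}
\item[(1)] $[\pi(L)\Ah]=[\Ah\pi(L)]$. We denote this space by $L\cp$.
\item[(2)] $[LM]$ is invariant and $[(L\cp)(M\cp)]=[LM]\cp$.
\item[(3)] If $p(L\cp)=p(M\cp)$, then $L=M$. In particular, $p(L\cp)\neq0$ if $L\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) By (W1) and the coaction identity, $v_{23}^{*}\,(\pi\otimes\id)(\delta(b))=(\pi(b)\otimes1)v_{23}^{*}$. Hence the bounded linear map
\[
\Phi(z)=(\id\otimes\id\otimes h)\big(v_{23}^{*}\,(\pi\otimes\id)(z)\big),\qquad z\in B\otimes A,
\]
satisfies
\[
\Phi(\delta(b)(1\otimes a))=\pi(b)\mathcal{F}(a),\qquad\Phi(b\otimes a)=\mathcal{F}(a)\pi(b).
\]
Since $L$ is invariant, both spaces in (1) equal $[\Phi(L\otimes A)]$.

(2) Using the invariance of $M$ and then that of $L$, we get
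\[
[\delta(LM)(1\otimes A)]=[\delta(L)(1\otimes A)(M\otimes1)]=[LM]\otimes A.
\]
By (1), $[\pi(L)\Ah\pi(M)\Ah]=[\pi(LM)\Ah]$.

(3) By (1) and (W2), $[p(L\cp)]=[p\pi(L)]$. For $a\in A$, define a functional on $B(H)$ by $\omega_{a}(T)=\langle T\pi_{h}(a)\xi,\xi\rangle$. Then
\[
(\id\otimes\omega_{a})(p\pi(b))=(\id\otimes h)(\delta(b)(1\otimes a)).
\]
So the images of $p(L\cp)$ under the maps $\id\otimes\omega_{a}$ together have closed span $[(\id\otimes h)(L\otimes A)]=L$. Thus $p(L\cp)$ determines $L$.
\end{proof}

If $C$ is an invariant C*-subalgebra, then $C\cp$ is a C*-algebra by (1) and (2), so it is the crossed product of $\delta|_{C}$. From now on, $X=B\cp$. By (2), if $C$ is hereditary in $B$, or an ideal of $B$, then the same is true of $C\cp$ in $X$. Also, $\pi(b)=b\otimes1$ for $b\in B^{\delta}$, and $p\pi(b)p=(\id\otimes h)(\delta(b))\otimes p_{\iota}$ for every $b\in B$. With (W2), this gives
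\begin{equation}\label{corner}
pXp=B^{\delta}\otimes p_{\iota}.
\end{equation}

Let $C\in\Her$ and $Y=C\cp$. The projections $p_{\alpha}$ are multipliers of $Y$, hence of each ideal of $Y$. Put
\[
S^{C}_{\alpha,\beta}=p_{\alpha}Yp_{\beta},\qquad S^{C}_{\alpha}=S^{C}_{\alpha,\alpha},\qquad I_{C}=[YpY].
\]
Then $I_{C}$ is an ideal of $Y$. It is non-zero, since it contains $(py)^{*}(py)$ for $y\in Y$, and $pY\neq0$ by Lemma \ref{product}(3). Moreover,
\begin{equation}\label{cut}
[S^{C}_{\alpha,\iota}S^{C}_{\iota,\alpha}]=p_{\alpha}I_{C}p_{\alpha}=I_{C}\cap S^{C}_{\alpha}.
\end{equation}

\begin{lemma}\label{detect}
If $K$ and $K'$ are ideals of $Y$ and $K\cap S^{C}_{\alpha}\subseteq K'$ for all $\alpha\in\Gh$, then $K\subseteq K'$.
\end{lemma}

\begin{proof}
Let $y\in K$. Then $(yp_{\alpha})^{*}(yp_{\alpha})\in K\cap S^{C}_{\alpha}\subseteq K'$, so $yp_{\alpha}\in K'$. The finite sums of the $p_{\alpha}$ form an approximate identity of $\Ah$, and $Y=[\pi(C)\Ah]$. Therefore $y=\sum_{\alpha}yp_{\alpha}\in K'$.
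\end{proof}

\section{Prime crossed products and the Connes spectrum}

We recall the spectra of \cite{dp}, Definition 3.1.

\begin{definition}
For $C\in\Her$, let $Sp(\delta|_{C})$ be the set of $\alpha\in\Gh$ for which $[S^{C}_{\overline{\alpha},\iota}S^{C}_{\iota,\overline{\alpha}}]$ is an essential ideal of $S^{C}_{\overline{\alpha}}$. The Connes spectrum is
\[
\Gamma(\delta)=\bigcap_{C\in\Her}Sp(\delta|_{C}).
\]
\end{definition}

\begin{lemma}\label{essential}
$Sp(\delta|_{C})=\Gh$ if and only if $I_{C}$ is essential in $C\cp$.
\end{lemma}

\begin{proof}
Conjugation permutes $\Gh$. So by \eqref{cut}, $Sp(\delta|_{C})=\Gh$ means that $I_{C}\cap S^{C}_{\alpha}$ is essential in $S^{C}_{\alpha}$ for every $\alpha$.

If this holds and $K$ is an ideal of $C\cp$ with $K\cap I_{C}=0$, then $K\cap S^{C}_{\alpha}=0$ for every $\alpha$. Hence $K=0$ by Lemma \ref{detect}.

Conversely, let $I_{C}$ be essential, and let $z\in S^{C}_{\alpha}$ annihilate $p_{\alpha}I_{C}p_{\alpha}$. Then $zI_{C}z^{*}=0$, so $zI_{C}=0$ and $z=0$.
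\end{proof}

The next proposition is the common step in the two theorems.

\begin{proposition}\label{key}
Suppose that $I_{B}$ is essential in $X$. For every non-zero ideal $K$ of $X$ there is $C\in\Her$ such that $p(C\cp)\subseteq K$, and hence $I_{C}\subseteq K$.
\end{proposition}

\begin{proof}
Since $K[XpX]\neq0$, there is $k\in K$ with $kp\neq0$. By \eqref{corner},
\[
pk^{*}kp=b\otimes p_{\iota}=p\pi(b)
\]
for some non-zero positive $b\in B^{\delta}$, and this element lies in $K$. Put $C=[bBb]$. As $\mathbb{C}b$ and $B$ are invariant, Lemma \ref{product}(2) shows that $C\in\Her$. Finally, $C\cp\subseteq[\pi(b)X]$, so $p(C\cp)\subseteq[p\pi(b)X]\subseteq K$.
\end{proof}

\begin{theorem}\label{prime}
The following conditions are equivalent.
\begin{itemize}
\item[(1)] $B\cp$ is prime.
\item[(2)] $B$ is $G$-prime and $\Gamma(\delta)=\Gh$.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (1). If $J_{1},J_{2}$ are non-zero invariant ideals of $B$, then $J_{1}\cp$ and $J_{2}\cp$ are non-zero ideals of $X$. Their product $[J_{1}J_{2}]\cp$ is therefore non-zero, so $J_{1}J_{2}\neq0$. If $C\in\Her$, the hereditary subalgebra $C\cp$ is prime, so its non-zero ideal $I_{C}$ is essential. By Lemma \ref{essential}, $\Gamma(\delta)=\Gh$.

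Assume (2). By Lemma \ref{essential}, $I_{C}$ is essential in $C\cp$ for every $C\in\Her$, including $C=B$. Suppose that $K_{1},K_{2}$ are non-zero ideals of $X$ with $K_{1}K_{2}=0$. Choose $C_{i}$ for $K_{i}$ by Proposition \ref{key}, and put $Y_{i}=C_{i}\cp$. The ideal $K_{1}\cap Y_{2}$ of $Y_{2}$ annihilates $I_{C_{2}}\subseteq K_{2}$, so it is zero. It contains $(ky)^{*}(ky)$ for $k\in K_{1}$ and $y\in Y_{2}$, so $K_{1}Y_{2}=0$. Since $pY_{1}\subseteq K_{1}$, we obtain
\[
p\big([C_{1}BC_{2}]\cp\big)\subseteq[pY_{1}XY_{2}]\subseteq[K_{1}Y_{2}]=0.
\]
By Lemma \ref{product}(3), $C_{1}BC_{2}=0$. Then the non-zero invariant ideals $[BC_{1}B]$ and $[BC_{2}B]$ have zero product, contrary to $G$-primeness.
\end{proof}

\section{Simple crossed products and the strong Connes spectrum}

The strong spectra are those of \cite{dp}, Definition 4.1.

\begin{definition}
For $C\in\Her$, let $\widetilde{Sp}(\delta|_{C})$ be the set of $\alpha\in\Gh$ for which $[S^{C}_{\overline{\alpha},\iota}S^{C}_{\iota,\overline{\alpha}}]=S^{C}_{\overline{\alpha}}$. The strong Connes spectrum is
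\[
\widetilde{\Gamma}(\delta)=\bigcap_{C\in\Her}\widetilde{Sp}(\delta|_{C}).
\]
\end{definition}

\begin{lemma}\label{full}
$\widetilde{Sp}(\delta|_{C})=\Gh$ if and only if $I_{C}=C\cp$.
\end{lemma}

\begin{proof}
By \eqref{cut}, the first condition says that $S^{C}_{\alpha}\subseteq I_{C}$ for every $\alpha$. Apply Lemma \ref{detect} with $K=C\cp$ and $K'=I_{C}$.
\end{proof}

\begin{theorem}\label{simple}
The following conditions are equivalent.
\begin{itemize}
\item[(1)] $B\cp$ is simple.
\item[(2)] $B$ is $G$-simple and $\widetilde{\Gamma}(\delta)=\Gh$.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (1). If $J$ is a non-zero invariant ideal of $B$, then $J\cp$ is a non-zero ideal of $X$. So $J\cp=B\cp$, and $J=B$ by Lemma \ref{product}(3). If $C\in\Her$, the hereditary subalgebra $C\cp$ is simple, so it equals its non-zero ideal $I_{C}$. By Lemma \ref{full}, $\widetilde{\Gamma}(\delta)=\Gh$.

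Assume (2). By Lemma \ref{full}, $I_{C}=C\cp$ for every $C\in\Her$. In particular $I_{B}=X$ is essential. Given a non-zero ideal $K$ of $X$, Proposition \ref{key} provides $C\in\Her$ with $C\cp=I_{C}\subseteq K$. The non-zero invariant ideal $[BCB]$ equals $B$, so
\[
X=[BCB]\cp=[X(C\cp)X]\subseteq K.\qedhere
\]
\end{proof}

\begin{remark}
By \eqref{corner}, $B^{\delta}$ is isomorphic to a hereditary subalgebra of $X$. It is therefore prime under the conditions of Theorem \ref{prime}, and simple under those of Theorem \ref{simple}. These are Propositions 3.3 and 4.3 of \cite{dp}, which are steps in the proof there and consequences here.
\end{remark}

\end{document}
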